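\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\mult}{\operatorname{mult}}

\begin{document}
\title{Gromov width of regular semisimple Hessenberg varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Gromov width for a class of regular semisimple Hessenberg varieties of type~A, which contains all the banded ones and hence all the Fano ones. The width equals the Seshadri constant at a general point, and it does not change after taking products with Euclidean spaces. For an arbitrary Hessenberg function we obtain explicit upper and lower bounds.
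\end{abstract}

\maketitle

\section{Introduction}
Let $\Fl_n$ be the manifold of complete flags $V_1\subset\dots\subset V_n=\C^n$, where $n\geq2$. In this paper, a \emph{Hessenberg function} is a nondecreasing function $h$ from $[n]:=\{1,\dots,n\}$ to itself with $h(i)>i$ for all $i<n$. A matrix $S$ with $n$ distinct eigenvalues determines the \emph{regular semisimple Hessenberg variety}
\[
	X_h=\Hess(S,h):=\{V_\bullet\in\Fl_n\mid SV_i\subset V_{h(i)}\text{ for all }i\}.
\]
It is a connected projective manifold of complex dimension $d=\sum_i(h(i)-i)$; see De Mari--Procesi--Shayman~\cite{DPS}.

These varieties were introduced by De Mari and Shayman~\cite{DS} for the \emph{banded} functions
\[
	h_k(i):=\min\{i+k,n\},\qquad 1\leq k\leq n-1.
\]
The banded family starts with the permutohedral toric variety ($k=1$) and ends with the flag manifold ($k=n-1$). Abe--Fujita--Zeng~\cite{AFZ} proved that $X_h$ is Fano if and only if $h=h_k$ with $2k\geq n-1$.

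Fix real numbers $\lambda_1>\dots>\lambda_n$ and put $a_i:=\lambda_i-\lambda_{i+1}$. Let $\varpi_i\in H^2(\Fl_n)$ be the pullback of the Pl\"ucker hyperplane class by $V_\bullet\mapsto V_i$. We write $\omega_\lambda$ for the $U(n)$-invariant K\"ahler form in the class $\sum a_i\varpi_i$, and also for its restriction to $X_h$. By Moser's argument, the symplectic manifold $(X_h,\omega_\lambda)$ does not depend on $S$. We study its \emph{Gromov width}~\cite{Gromov}
\[
	w_G(X_h,\omega_\lambda):=\sup\{\pi r^2\mid B^{2d}(r)\text{ embeds symplectically into }(X_h,\omega_\lambda)\}.
\]

The width is known at the two ends of the banded family. For the flag manifold it is $\min_i a_i$. This is a case of a conjecture of Karshon and Tolman on coadjoint orbits, which was settled through the work of Pabiniak~\cite{Pabiniak}, Caviedes Castro~\cite{CC} and Fang--Littelmann--Pabiniak~\cite{FLP}. For the permutohedral variety the width is $\lambda_1-\lambda_n$ by Choi--Hwang~\cite[Remark~3.6]{CH}; Ito~\cite{Ito} treats the toric varieties of generalized permutohedra. These computations use a transitive group action or a toric structure, and a general $X_h$ has neither. We know of no earlier formula for the varieties between the two ends.

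Our formula uses the permutation $u$ of $[n]$ defined recursively by
\begin{equation}\label{eq:u}
	u(j):=\max\big([h(j)]\setminus\{u(1),\dots,u(j-1)\}\big).
\end{equation}
This is the codominant permutation of $h$; see Haiman~\cite{Haiman}. Let $u$ act on pairs $(x,y)$ of distinct elements of $[n]$, and call a pair \emph{increasing} if $x<y$. A \emph{string} is a maximal finite run of increasing pairs along an orbit. In other words, it is a sequence
\[
	\sigma=\big((x_1,y_1),\dots,(x_T,y_T)\big),\qquad (x_{t+1},y_{t+1})=(u(x_t),u(y_t)),
\]
with $x_t<y_t$ for $1\leq t\leq T$, while $x_0>y_0$ and $x_{T+1}>y_{T+1}$. Here and below, $x_t$ and $y_t$ are extended to all $t\in\Z$ by the same rule. Strings correspond to inversions of $u$ through their last pairs, and there are exactly $d$ of them. The \emph{weight} of $\sigma$ is
\[
	\lambda(\sigma):=\sum_{t=1}^T(\lambda_{x_t}-\lambda_{y_t}).
\]
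We will consider the following condition on $h$:
\begin{equation}\label{eq:star}\tag{$*$}
	u(j)\leq j\quad\Longrightarrow\quad u(j)\leq h(1)\ \text{ and }\ h(j)=n.
\end{equation}
It holds for every banded function. It also holds for every $h$ with $h\geq h_k$ for some $k\geq(n-1)/2$; see Lemma~\ref{lem:large}.

\begin{theorem}\label{thm:main}
	Let $h$ be a Hessenberg function satisfying~\eqref{eq:star}. Then
	\begin{equation}\label{eq:main}
		w_G(X_h,\omega_\lambda)=\min\{\lambda(\sigma)\mid\sigma\text{ is a string}\}.
	\end{equation}
	This number is also the Seshadri constant of $\omega_\lambda$ at a general point of $X_h$, and the least area of a rational curve through a general point.
\end{theorem}

\begin{corollary}\label{cor:band}
	For $1\leq k\leq n-1$, we have
	\[
		w_G(X_{h_k},\omega_\lambda)=\min_{\substack{1\leq x\leq k\\ x<y\leq n}}\ \sum_{t=0}^{\lfloor (n-y)/k\rfloor}(\lambda_{x+tk}-\lambda_{y+tk}).
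	\]
\end{corollary}
\begin{proof}
	We have $u(j)=j+k$ for $j\leq n-k$ and $u(j)=n+1-j$ for $j>n-k$, so \eqref{eq:star} holds. An increasing pair $(x,y)$ is reversed by $u^{-1}$ exactly when $x\leq k$, and by $u$ exactly when $y>n-k$. Hence the sums above are the weights of the strings.
\end{proof}

\begin{example}
	The cases $k=n-1$ and $k=1$ give back $\min_i a_i$ and $\lambda_1-\lambda_n$. The following values are also read off from Corollary~\ref{cor:band}.
	\begin{enumerate}
		\item For $n=5$ and $k=2$, the width is $\min\{a_1+a_3,\ a_2+a_3,\ a_2+a_4\}$.
		\item If $a_i=1$ for all $i$, the width of $X_{h_k}$ is $\lfloor (n-1)/k\rfloor$.
		\item Every Fano variety $X_h$ has width $2$ when $[\omega_\lambda]=c_1(X_h)$. In this case $a_i=2$ for $n-k\leq i\leq k$, and $a_i=1$ otherwise~\cite{AFZ}.
	\end{enumerate}
\end{example}

The obstruction behind Theorem~\ref{thm:main} survives stabilization, which gives a non-squeezing statement for noncompact manifolds.

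\begin{corollary}\label{cor:stable}
	If $h$ satisfies~\eqref{eq:star}, then the Gromov width of $X_h\times\R^{2m}$ is given by~\eqref{eq:main} for every $m\geq0$.
\end{corollary}

\begin{remark}
	We do not determine the width for every Hessenberg function. Without~\eqref{eq:star} we prove only the two bounds of Theorem~\ref{thm:bounds}. Some hypothesis is necessary for~\eqref{eq:main}, as Remark~\ref{rem:counter} shows.
\end{remark}

\section{Estimates for the Gromov width}
This section recalls how algebraic curves bound the Gromov width from both sides. Throughout, $X$ is a projective manifold and $\omega$ is a K\"ahler form whose class is a real combination of divisor classes. We write $\omega(C)$ for the area of a curve $C$.

\subsection{Lower bound}
The \emph{Seshadri constant} of $\omega$ at $p\in X$ is
\[
	\varepsilon(X,\omega,p):=\inf_{C\ni p}\frac{\omega(C)}{\mult_pC},
\]
where $C$ runs over irreducible curves through $p$. For $0<c<\varepsilon(X,\omega,p)$, the class of the size~$c$ blow-up at $p$ is ample, hence K\"ahler. Blowing down yields a ball of capacity $c$.

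\begin{proposition}[McDuff--Polterovich~\cite{MP}, Corollary~2.1.D; see also Biran--Cieliebak~\cite{BC}, Proposition~6.3]\label{prop:seshadri}
	We have $w_G(X,\omega)\geq\varepsilon(X,\omega,p)$ for every $p\in X$.
\end{proposition}

For curves in the flag manifold, it is often enough to know which subspaces move. Given $I\subset[n-1]$, put $a(I):=\sum_{i\in I}a_i$.

\begin{lemma}\label{lem:moving}
	Let $C\subset\Fl_n$ be an irreducible curve, and let $I$ be the set of indices $i$ for which $V_i$ is not constant along $C$. Then $\omega_\lambda(C)\geq a(I)\mult_pC$ for every $p\in C$.
\end{lemma}
\begin{proof}
	For $i\in I$, choose a Pl\"ucker hyperplane that contains the image of $p$ but not the image of $C$. Its pullback is an effective divisor in the class $\varpi_i$ which passes through $p$ and does not contain $C$. Hence $\varpi_i\cdot C\geq\mult_pC$. For $i\notin I$ we have $\varpi_i\cdot C=0$.
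\end{proof}

\subsection{Upper bound}
Suppose that $X$ is covered by rational curves, and consider those of least area through a very general point. Koll\'ar~\cite[Theorem~4.2.10]{Kollar} and Ruan~\cite[Proposition~4.9]{Ruan} showed that their class carries a nonzero genus zero Gromov--Witten invariant with a point insertion. Gromov's argument~\cite{Gromov} bounds the width by the area of such a class. The resulting estimate is stated for minimal rational curves by Bonala and Cupit-Foutou~\cite{BCF}. We need it in the following form.

\begin{theorem}[Gromov, Koll\'ar, Ruan]\label{thm:upper}
	If every point of $X$ lies on a rational curve of area at most $c$, then $w_G(X,\omega)\leq c$.
\end{theorem}

The next corollary uses the same compactification as Choi--Hwang~\cite[Corollary~2.7]{CH}.

\begin{corollary}\label{cor:upper_stable}
	Under the assumption of Theorem~\ref{thm:upper}, we have $w_G(X\times\R^{2m})\leq c$ for all $m\geq0$.
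\end{corollary}
\begin{proof}
	A compact ball in $X\times\R^{2m}$ projects injectively to $X\times\C^m/L\Z[\sqrt{-1}]^m$ when $L$ is large. This quotient is projective, and each of its points lies on a rational curve of area at most $c$. Now apply Theorem~\ref{thm:upper}.
\end{proof}

\section{Hessenberg varieties}
We write $[x,y):=\{x,\dots,y-1\}$. The \emph{support} of a string $\sigma$ is
\[
	|\sigma|:=\bigcup_{t=1}^T[x_t,y_t)\subset[n-1].
\]
We call $\sigma$ \emph{separated} if $y_t<x_{t+1}$ for all $1\leq t<T$. Every string satisfies $a(|\sigma|)\leq\lambda(\sigma)$, and equality holds for separated strings. The following theorem requires no assumption on $h$.

\begin{theorem}\label{thm:bounds}
	For every Hessenberg function $h$ and every general point $p\in X_h$,
	\[
		\min_{\sigma}a(|\sigma|)\ \leq\ \varepsilon(X_h,\omega_\lambda,p)\ \leq\ w_G(X_h,\omega_\lambda)\ \leq\ \min_{\sigma\text{ separated}}\lambda(\sigma).
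	\]
\end{theorem}

The argument has three steps. We first show that a curve through a general point moves all the subspaces in the support of some string (Proposition~\ref{prop:lower}). We then construct a covering family of rational curves from a separated string (Proposition~\ref{prop:curves}). Finally, we prove that the two bounds agree under~\eqref{eq:star} (Lemma~\ref{lem:separate}).

\subsection{The permutation $u$}
Since $u(i)\leq h(i)$, the definition~\eqref{eq:u} gives the following rule, which is used throughout:
\begin{equation}\label{eq:rule}
	\text{for }i<j,\qquad u(i)>u(j)\iff u(j)\leq h(i).
\end{equation}
In particular, $u$ has $\sum_i(h(i)-i)=d$ inversions.

\begin{lemma}\label{lem:short}
	If $u(c)<c$, then the single pair $(u(c),c)$ is a string.
\end{lemma}
\begin{proof}
	Put $r=u(c)$. Since $r<c$ and $u(c)\leq h(r)$, we have $u(r)>u(c)$ by~\eqref{eq:rule}. The preceding pair is $(c,j)$ with $u(j)=c$, and $j\neq c$. If $j>c$, then~\eqref{eq:rule} gives $u(c)>c$, which is false.
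\end{proof}

\begin{lemma}\label{lem:large}
	If $h\geq h_k$ and $2k\geq n-1$, then $h$ satisfies~\eqref{eq:star}.
\end{lemma}
\begin{proof}
	Let $u(j)\leq j$. The values $j+1,\dots,h(j)$ all occur among $u(1),\dots,u(j-1)$, so $h(j)-j<j$. If $h(j)<n$, then $h(j)-j\geq k$ and $j\leq n-1-k\leq k$, a contradiction. Thus $h(j)=n$.

	Suppose that $u(j)>h(1)$, and let $i$ be the largest index with $h(i)<u(j)$. At least $h(i)-i\geq k$ elements of $[h(i)]$ are missing from $u(1),\dots,u(i)$. By~\eqref{eq:rule}, they are also missing from $u(i+1),\dots,u(j)$. Hence $n-j\geq k$. As $j\geq u(j)>h(1)\geq k+1$, we obtain $n\geq2k+2$, again a contradiction.
\end{proof}

Let $E_i\subset\C^n$ be the span of $e_1,\dots,e_i$, and put
\[
	H:=\{A\mid AE_i\subset E_{h(i)}\text{ for all }i\}.
\]
We use the notation $\Hess(A,h)$ for an arbitrary matrix $A$, so that $E_\bullet\in\Hess(A,h)$ exactly when $A\in H$. Define $A_0\in H$ by
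\begin{equation}\label{eq:A0}
	A_0e_j=c_je_{u(j)},\qquad 0<c_1<\dots<c_n.
\end{equation}
We choose the $c_j$ generically, so that the eigenvalues of $A_0$ are distinct.

\subsection{Curves through a general point}
For $I\subset[n-1]$, let $\pi_I$ be the projection from $\Fl_n$ that remembers only the subspaces $V_i$ with $i\notin I$.

\begin{lemma}\label{lem:finite}
	If $I$ does not contain the support of any string, then $\pi_I$ is generically finite on $X_h$.
\end{lemma}
\begin{proof}
	We first take $S=A_0$ and show that $\pi_I$ is an immersion at $E_\bullet$. A tangent vector to $\Hess(A_0,h)$ at this point is given by a strictly lower triangular matrix $Y$ with $A_0Y-YA_0\in H$. If both $(x,y)$ and $(u(x),u(y))$ are increasing, then $u(y)>h(x)$ by~\eqref{eq:rule}. The entry of $A_0Y-YA_0$ in row $u(y)$ and column $x$ must then vanish, which means that
	\begin{equation}\label{eq:tangent}
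		c_yY_{y,x}=c_xY_{u(y),u(x)}.
	\end{equation}

	Suppose that $Y$ is in the kernel of $d\pi_I$. Then $Y_{y,x}=0$ unless $[x,y)\subset I$. Suppose also that $Y_{y,x}\neq0$ for some $x<y$. If the whole orbit of $(x,y)$ consisted of increasing pairs, then by~\eqref{eq:tangent} the absolute values of the corresponding entries would increase strictly along a periodic orbit. Hence $(x,y)$ belongs to a string $\sigma$. By~\eqref{eq:tangent}, the entries of $Y$ at all pairs of $\sigma$ are nonzero. Thus $|\sigma|\subset I$, contrary to the assumption.

	It follows that $(\sum_{i\notin I}\varpi_i)^d$ is positive on $\Hess(A_0,h)$. The varieties $\Hess(S,h)$ form a smooth family over the connected set of matrices with distinct eigenvalues, so they are all homologous. Therefore this intersection number is positive for every $S$, which proves the lemma.
\end{proof}

\begin{proposition}\label{prop:lower}
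	For a general point $p\in X_h$, we have $\varepsilon(X_h,\omega_\lambda,p)\geq\min_\sigma a(|\sigma|)$.
\end{proposition}
\begin{proof}
	Choose $p$ outside the positive-dimensional components of the fibers of all the maps in Lemma~\ref{lem:finite}. Let $C$ be a curve through $p$, and let $I$ be as in Lemma~\ref{lem:moving}. Since $\pi_I$ contracts $C$, the set $I$ contains the support of a string. The claim now follows from Lemma~\ref{lem:moving}.
\end{proof}

\subsection{Construction of rational curves}
\begin{proposition}\label{prop:curves}
	Let $\sigma$ be a separated string. Then every point of $X_h$ lies on a rational curve of area at most $\lambda(\sigma)$.
\end{proposition}

To prove this, we may assume that $|\sigma|$ is minimal under inclusion among the supports of separated strings. We keep this assumption until the end of the subsection.

The curves will have the following form. Take vectors $\nu_t$ and linear forms $\phi_t$, for $1\leq t\leq T$, such that
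\begin{equation}\label{eq:levels}
	\nu_t\in E_{y_t}\setminus E_{y_t-1},\qquad \phi_t|_{E_{x_t-1}}=0,\qquad \phi_t(e_{x_t})\neq0.
\end{equation}
For small $\tau\in\C$, put
\begin{equation}\label{eq:curve}
	V_i(\tau):=\begin{cases}
		\{v+\tau\phi_t(v)\nu_t\mid v\in E_i\}&\text{if }i\in[x_t,y_t),\\
		E_i&\text{if }i\notin|\sigma|.
	\end{cases}
\end{equation}
The map $v\mapsto v+\tau\phi_t(v)\nu_t$ preserves $E_{x_t-1}$ and $E_{y_t}$. Since $\sigma$ is separated, $V_\bullet(\tau)$ is a flag. For each $i\in|\sigma|$, the subspace $V_i(\tau)$ traces a line in the Grassmannian with degree one. Hence~\eqref{eq:curve} extends to a rational curve through $E_\bullet$ of area $\lambda(\sigma)$, whose homology class depends only on $\sigma$.

We will show that $\Hess(A,h)$ contains such a curve for all $A$ in a nonempty open subset of $H$. There are two cases.

\begin{lemma}\label{lem:case1}
	Suppose that $h(x_1)\geq y_1$. Then $\Hess(A,h)$ contains a curve~\eqref{eq:curve} for every $A\in H$ close to $A_0$.
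\end{lemma}
\begin{proof}
	Put $\ell_t=x_{t+1}-1$ for $1\leq t<T$, and $\ell_T=h(x_T)$. Put $m_t=y_t$ for $1\leq t<T$, and let $m_0$ be the largest $j\geq0$ with $h(j)<y_1$, where $h(0):=0$. With the conventions $\nu_{T+1}=0$ and $\phi_0=0$, consider the linear equations
	\begin{alignat}{2}
		A\nu_t-\nu_{t+1}&\in E_{\ell_t}&&\quad(1\leq t\leq T),\label{eq:nu}\\
		(\phi_{t+1}A-\phi_t)|_{E_{m_t}}&=0&&\quad(0\leq t<T),\label{eq:phi}
	\end{alignat}
	in the unknowns $\nu_t\in E_{y_t}$ and $\phi_t\in E_{x_t-1}^\perp$.

	For $A=A_0$, they are solved by suitable nonzero multiples of $e_{y_t}$ and $e_{x_t}^*$. Here we use $u(y_T)<u(x_T)\leq h(x_T)$ and $m_0<y_0<x_0$. We claim that the scalar equations listed below are linearly independent at $A_0$. The solution then persists for nearby $A$ and still satisfies~\eqref{eq:levels}.

	At $A_0$, each scalar equation involves at most one coordinate of level $t$, its \emph{left} unknown, and at most one of level $t+1$, its \emph{right} unknown. Each coordinate occurs at most once in each role, so the equations are linked into chains. They are independent unless there is a chain whose first equation has no left unknown and whose last equation has no right unknown. We rule out such a chain in each system.

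	The system~\eqref{eq:nu} has one equation $(t,r)$ for each $r$ with $\ell_t<r\leq h(y_t)$. Its left unknown exists when $u^{-1}(r)\leq y_t$. Its right unknown exists when $t<T$ and $r\leq y_{t+1}$. Suppose that a chain as above runs from $(t,z_{t+1})$ to $(t',z_{t'+1})$, where $z_{s+1}=u(z_s)$. Then $z_t>y_t$, so $z_{t+1}<y_{t+1}$ by~\eqref{eq:rule}. As $y_{T+1}<\ell_T$, this forces $t<T$ and then $t'>t$. For $t<s\leq t'$ we have $x_s\leq z_s<y_s$. At the end we have $z_{t'+1}>y_{t'+1}$; for $t'=T$ this follows from $z_{T+1}>\ell_T$. Thus $(z_s,y_s)_{t<s\leq t'}$ is a separated string. Its support lies in $|\sigma|$ and misses $[x_1,y_1)$, contradicting minimality.

	The system~\eqref{eq:phi} has one equation $(t,j)$ for each $j\leq m_t$ with $h(j)\geq x_{t+1}$; for the other $j\leq m_t$ the condition holds identically on $H$. The left unknown exists when $t\geq1$ and $j\geq x_t$. The right unknown exists when $u(j)\geq x_{t+1}$. Suppose that a chain as above runs from $(t,z_t)$ to $(t',z_{t'})$, where $z_{s+1}=u(z_s)$. Then $z_t<x_t$, also when $t=0$. By~\eqref{eq:rule} we get $z_{t+1}>x_{t+1}$, so $t'>t$. For $t<s\leq t'$ we have $x_s<z_s\leq y_s$, and $z_{t'+1}<x_{t'+1}$. Thus $(x_s,z_s)_{t<s\leq t'}$ is a separated string. Its support lies in $|\sigma|$ and misses $[x_T,y_T)$, again a contradiction. This proves the claim.

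	It remains to check that $AV_i(\tau)\subset V_b(\tau)$ for $b=h(i)$. Note that $A\nu_t\in E_{y_{t+1}}$ for $t<T$, by~\eqref{eq:nu}.

	First let $b\notin|\sigma|$. We only need $A\nu_t\in E_b$ when $i\in[x_t,y_t)$. For $t=T$, this holds because $b\geq h(x_T)$. For $t<T$, we have $b\geq h(x_t)\geq x_{t+1}$, and hence $b\geq y_{t+1}$.

	Now let $b\in[x_{t+1},y_{t+1})$ with $0\leq t<T$. Then $i\leq m_t$, and $i<y_t$ if $t\geq1$. So $\phi_{t+1}A=\phi_t$ on $E_i$. If $t\geq1$ and $i\geq x_t$, then for $v\in E_i$ we have
	\[
		A(v+\tau\phi_t(v)\nu_t)\equiv Av+\tau\phi_{t+1}(Av)\nu_{t+1}\pmod{E_{x_{t+1}-1}}.
	\]
	The right side lies in $V_b(\tau)$, and so does $E_{x_{t+1}-1}$.

	In the remaining case $\phi_t$ vanishes on $E_i$, so $AE_i\subset E_b\cap\ker\phi_{t+1}\subset V_b(\tau)$. This suffices if $i\notin|\sigma|$. If $i\in[x_s,y_s)$, then $t\geq1$ because $h(x_1)\geq y_1$, and therefore $s<t$. Then $A\nu_s\in E_{y_t}\subset E_{x_{t+1}-1}\subset V_b(\tau)$, as required.
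\end{proof}

\begin{lemma}\label{lem:case2}
	Suppose that $h(x_1)<y_1$. Then $\Hess(A,h)$ contains a curve~\eqref{eq:curve} for every $A$ in a nonempty open subset of $H$.
\end{lemma}
\begin{proof}
	If $T\geq2$, then $h(x_1)\geq x_2>y_1$. So $T=1$, and we write $\sigma=(r,c)$.

	We claim that $u(c)=r$. We have $u(c)<u(r)\leq h(r)<c$, so $u(c)\leq r$ by Lemma~\ref{lem:short} and minimality. Next, $x_0>y_0$, and $y_0>r$ because $u(y_0)=c>h(r)$. As $u(x_0)=r$, Lemma~\ref{lem:short} and minimality give $x_0\geq c$. If $x_0>c$, then~\eqref{eq:rule} yields $u(c)>r$, which is false. Hence $x_0=c$, proving the claim.

	Let $q$ be the largest $j\geq0$ with $h(j)<r$, and put $\delta=r-q\geq1$. By~\eqref{eq:u} and~\eqref{eq:rule}, the permutation $u$ maps $\{q+1,\dots,c\}$ bijectively onto $\{r,\dots,h(c)\}$. Since $u(j)>r$ for $q<j<c$, it follows that
	\begin{equation}\label{eq:height}
		h(c)=c+\delta-1,\qquad h(j)\geq j+\delta\quad\text{for }q<j<c.
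	\end{equation}
	Let $M(\mu)$ be the square submatrix of $A-\mu\cdot\mathrm{id}$ with rows $r,\dots,h(c)$ and columns $q+1,\dots,c$. Let $D(\mu)$ be its minor obtained by deleting row $r$ and column $c$. Let $D'(\mu)$ be its minor obtained by deleting rows $r,c$ and columns $r,c$.

	Both minors are nonzero polynomials for general $A\in H$. To see this, it suffices to match each remaining column $j$ with its own remaining row, of index at most $h(j)$. For $D$, use $j\mapsto j+\delta$. For $D'$, observe that $r+\delta\leq h(r)<c$. We may therefore use $j\mapsto j+\delta-1$ for $r<j\leq c-\delta$, and $j\mapsto j+\delta$ for the other columns.

	Neither minor involves row $r$ or column $c$. Thus we can choose $A_1\in H$ with $DD'\neq0$ whose row $r$ and column $c$ vanish off the diagonal. We take its diagonal entries $\mu_0$ and $\mu_1$ at $r$ and $c$ to be distinct, with $D(\mu_0)D'(\mu_0)\neq0$. For this matrix,
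	\[
		\det M(\mu)=\pm(\mu_0-\mu)(\mu_1-\mu)D'(\mu).
	\]
	Hence, for every $A\in H$ close to $A_1$, the polynomial $\det M$ has a root $\mu$ with $D(\mu)\neq0$. The right and left null vectors of $M(\mu)$, extended by zero, give $\nu$ and $\phi$ satisfying~\eqref{eq:levels} and
	\[
		A\nu-\mu\nu\in E_{r-1},\qquad(\phi A-\mu\phi)|_{E_c}=0.
	\]

	Put $g(v)=v+\tau\phi(v)\nu$, so that $V_\bullet(\tau)=gE_\bullet$. For $v\in E_c$, we have
	\[
		Agv-gAv=\tau\phi(v)(A\nu-\mu\nu).
	\]
	This vector is zero if $v\in E_{r-1}$, and it always lies in $E_{r-1}=gE_{r-1}$. Therefore $AgE_i\subset gE_{h(i)}$ for $i<c$. For $i\geq c$ the inclusion is clear, since $g$ preserves $E_i$ and $E_{h(i)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:curves}]
	Consider the genus zero stable maps to $\Fl_n$ which pass through $E_\bullet$ and represent the class of~\eqref{eq:curve}. Their moduli space is proper. So the set of $A\in H$ for which one of them has image in $\Hess(A,h)$ is Zariski closed. By Lemmas~\ref{lem:case1} and~\ref{lem:case2}, this set has nonempty interior, and hence it is all of $H$.

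	A point of $\Hess(S,h)$ has the form $gE_\bullet$ with $g\in\mathrm{GL}_n(\C)$ and $g^{-1}Sg\in H$. Translating by $g$, we obtain a connected union of rational curves in $\Hess(S,h)$ through this point, of total area at most $\lambda(\sigma)$. One of its components passes through the point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
	The first inequality is Proposition~\ref{prop:lower}, and the second is Proposition~\ref{prop:seshadri}. The third follows from Proposition~\ref{prop:curves} and Theorem~\ref{thm:upper}.
\end{proof}

\subsection{The case when \eqref{eq:star} holds}
\begin{lemma}\label{lem:separate}
	Suppose that $h$ satisfies~\eqref{eq:star}. Then the support of any string contains the support of a separated string.
\end{lemma}
\begin{proof}
	It is enough to consider a set $I$ which is minimal among the supports of strings. Among the strings with support $I$, let $\sigma$ be one with the smallest $y_1$. By Lemma~\ref{lem:short}, we may assume that
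	\begin{equation}\label{eq:noback}
		[u(c),c)\not\subset I\quad\text{whenever }u(c)<c.
	\end{equation}
	For $1\leq t<T$, we have $y_{t+1}>h(x_t)\geq x_t$ by~\eqref{eq:rule}. Applying~\eqref{eq:noback} to $c=x_t$ and $c=y_t$, we obtain $x_t\leq x_{t+1}$ and $y_t\leq y_{t+1}$. In particular, $x_1=\min I$. We now assume that $x_{t+1}\leq y_t$ for some $1\leq t<T$ and derive a contradiction.

	Suppose first that $x_{t+1}=y_t$. Then $x_{s+1}=y_s$ for all $s$, and $I=[x_1,y_T)$. We have $x_0>y_0=x_1$ and $y_{T+1}<x_{T+1}=y_T$. So~\eqref{eq:noback} gives $x_0>y_T$ and $y_{T+1}<x_1$. But~\eqref{eq:rule}, applied to $y_T<x_0$, gives $y_{T+1}>x_1$.

	Suppose now that $x_{t+1}<y_t$. The pairs $p_s:=(x_{s+1},y_s)$ form an orbit, and $p_t$ is increasing. We make two observations.
	\begin{enumerate}
		\item\label{obs1} \emph{If $p_{T-1}$ is increasing, then $x_T<x_{T+1}$, and $p_T$ and $p_{T+1}$ are not both increasing.}

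		If $x_{T+1}\leq x_T$, then $h(x_T)=n$ by~\eqref{eq:star}. Applying~\eqref{eq:rule} to $x_T<y_{T-1}$ gives $x_{T+1}>y_T>x_T$, a contradiction. If $p_T$ is increasing, then $u(y_T)\leq h(x_T)\leq h(x_{T+1})$, so $p_{T+1}$ is not increasing by~\eqref{eq:rule}.
		\item\label{obs2} \emph{If $p_1$ and $p_0$ are increasing, then $y_0<y_1$, and $p_{-1}$ is not increasing.}

		If $y_1\leq y_0$, then $y_1\leq h(1)\leq h(x_1)$ by~\eqref{eq:star}. Applying~\eqref{eq:rule} to $x_1<y_0$ gives $x_2>y_1$, a contradiction. If $x_0<y_{-1}$, then $u(y_{-1})=y_0<x_0\leq h(x_0)$, and~\eqref{eq:rule} gives $x_1>y_0$, again a contradiction.
	\end{enumerate}
	It follows that $p_t$ belongs to a string $\sigma'$ made of pairs $p_s$ with $0\leq s\leq T$, and that $|\sigma'|\subset I$. By minimality, $|\sigma'|=I$.

	If $\sigma'$ contains $p_0$, its first pair is $(x_1,y_0)$. Since $y_0<y_1$, this contradicts the choice of $\sigma$. Otherwise $\min I=\min|\sigma'|\geq x_2$, so $x_2=x_1$. Then $x_s=x_1$ for all $s$, and $p_{T-1}$ is increasing. This contradicts~\eqref{obs1}.
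\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	By Lemma~\ref{lem:separate},
	\[
		\min_{\sigma\text{ separated}}\lambda(\sigma)=\min_\sigma a(|\sigma|)\leq\min_\sigma\lambda(\sigma)\leq\min_{\sigma\text{ separated}}\lambda(\sigma).
	\]
	So all the terms in Theorem~\ref{thm:bounds} are equal to the right side of~\eqref{eq:main}. A curve through a general point has area at least the Seshadri constant there, and Proposition~\ref{prop:curves} provides a rational curve attaining this value.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stable}]
	The upper bound follows from Proposition~\ref{prop:curves} and Corollary~\ref{cor:upper_stable}. The lower bound follows from Theorem~\ref{thm:main}, because $B^{2d+2m}(r)$ is contained in $B^{2d}(r)\times\R^{2m}$.
\end{proof}

\begin{remark}
	For an arbitrary $h$, Theorem~\ref{thm:bounds} still determines the width whenever $\min_\sigma a(|\sigma|)$ is attained by a separated string. The conclusions of Theorem~\ref{thm:main} and Corollary~\ref{cor:stable} hold for all such $\lambda$.
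\end{remark}

\begin{remark}\label{rem:counter}
	Formula~\eqref{eq:main} can fail without~\eqref{eq:star}. Take $h=(4,5,5,6,7,7,7)$, for which $u=(4,5,3,6,7,2,1)$ and $d=13$. Given general $V_1\subset V_2\subset\C^7$, $z\in\C$ and $[v]\in\mathbb{P}(V_2)$, put
	\[
		V_3=V_2+\C(S-z)^{-1}v,\quad V_4=V_3+SV_1,\quad V_5=V_3+SV_2,\quad V_6=V_5+S^2V_1.
	\]
	This flag lies in $X_h$ and determines the $13$ parameters, so such flags are dense in $X_h$. Varying $[v]$ gives a rational curve of area at most $a_3+a_4+a_5+a_6$.

	On the other hand, the only strings supported in $\{3,4,5,6\}$ are $((3,4),(3,6))$ and $((3,5),(3,7))$. For $(a_1,\dots,a_6)=(6,6,2,1,1,1)$, every string therefore has weight at least $6$, while the width is at most $5$. We do not know whether the Gromov width of every $(X_h,\omega_\lambda)$ is the least area of a rational curve through a general point.
\end{remark}

\end{document}
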